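\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Near--factorizations of abelian groups of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Let $A,B$ be subsets of a finite abelian group $G$, $|A|,|B|\ge 2$, such that the sums $a+b$ cover every nonzero element exactly once and miss zero. We prove that the Sylow $2$--subgroup of $G$ is cyclic. This answers the question whether $G$ must be cyclic for all $2$--groups and, more generally, for all orders with squarefree odd part. For even $|G|$ we also show that each factor splits into two parts, the restricted sumset of one being the sumset of the other.
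}

\section{Introduction}

Let $G$ be a finite abelian group of order $n$. A pair of sets $A,B\subseteq G$ is called a {\it near--factorization} of $G$ if
$$
A+B=G\setminus\{0\} \quad\mbox{and}\quad |A||B|=n-1\,.
$$
It is {\it nontrivial} if $|A|,|B|\ge 2$. The basic examples go back to N.G.~de Bruijn \cite{dB}. Write $n-1=m_1\cdots m_k$, put $P_j=m_1\cdots m_{j-1}\cdot\{0,1,\dots,m_j-1\}$, and choose $J\subseteq\{1,\dots,k\}$. Then
\begin{equation}\label{f:radix}
A=\sum_{j\in J}P_j\,,\qquad B=1+\sum_{j\notin J}P_j
\end{equation}
is a near--factorization of the cyclic group $\Z_n$. Such pairs were used in \cite{CGPW} to construct partitionable graphs in connection with the strong perfect graph conjecture.

No nontrivial example is known in any other abelian group. The following problem originates in the paper of D.~de Caen, D.~Gregory, I.~Hughes and D.~Kreher \cite{CGHK} from 1990; see \cite{KMS,HLMM} for recent accounts.

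\medskip
{\bf Problem A.} {\it Is every finite abelian group with a nontrivial near--factorization cyclic?}
\medskip

It was shown in \cite{CGHK} that the answer is positive if one of the factors has at most four elements. The same paper gives necessary conditions on $|A|$ and $|B|$ which come from the quotients of $G$ of small exponent. These are effective when $G$ has a large quotient of this kind, but the quotient $\Z_2\times\Z_2$ yields nothing beyond the obvious fact that $|A|$ and $|B|$ are odd. Combining nonexistence criteria with exhaustive computer searches, D.~Kreher, W.~Martin and D.~Stinson \cite{KMS} obtained the following.

\begin{theorem}
No noncyclic abelian group of order at most $200$ has a nontrivial near--factorization.
\end{theorem}

For cyclic groups there is a conjecture of C.~Grinstead \cite{Gr}, originally stated in the language of graphs.

\medskip
{\bf Conjecture B.} {\it Up to translations of the factors and automorphisms of $\Z_n$, every nontrivial near--factorization of $\Z_n$ has the form \eqref{f:radix}.}
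\medskip

The graph form of the conjecture was proved for $\min\{|A|,|B|\}\le 5$ in \cite{BBGMP} and for $\min\{|A|,|B|\}\le 8$ in \cite{KS}. Our main result places no bound on the sizes of $A$, $B$ or $G$.

\begin{theorem}\label{t:main}
Let $G$ be an abelian group of even order and let $(A,B)$ be a nontrivial near--factorization of $G$.

\noindent{\bf 1)} The Sylow $2$--subgroup of $G$ is cyclic.

\noindent{\bf 2)} The two cosets of the unique subgroup of index two split $A$ into parts $A_+$, $A_-$ with $|A_+|=|A_-|+1$, and
\begin{equation}\label{f:sumsets}
\{a+a' : a,a'\in A_+,\ a\ne a'\}=\{a+a' : a,a'\in A_-\}\,.
\end{equation}
The equality holds with multiplicities if unordered pairs are counted on both sides. The same is true for $B$.
\end{theorem}

\begin{corollary}\label{c:main}
Let $G$ be an abelian group of order $n$ whose Sylow subgroups of odd order are cyclic; for example, let the odd part of $n$ be squarefree. Then $G$ has a nontrivial near--factorization if and only if $G$ is cyclic and $n-1$ is composite.
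\end{corollary}

Problem A asks whether the Sylow $p$--subgroup of $G$ is cyclic for every prime $p$. Theorem \ref{t:main} settles this for $p=2$. We do not settle it for odd $p$, so the problem is not solved in full. Asymptotically, the theorem excludes about three quarters of all noncyclic abelian groups, see section \ref{sec:remarks}.

For $G=\Z_n$ and $P(z)=\sum_{a\in A}z^a$ the second part of the theorem says that
\begin{equation}\label{f:polynomial}
P(z)P(-z)\equiv P(-1)P(z^2)\pmod{z^n-1}\,.
\end{equation}
This identity is easy to check for the sets \eqref{f:radix} with even $n$, and hence is predicted by Conjecture B. We obtain it unconditionally.

The proof studies the number $F(x)$ of representations $x=2a+b$ with $a\in A$, $b\in B$. The Frobenius congruence, familiar from multiplier theorems and from the dilation theorem for tilings \cite{Ti}, determines $F$ modulo $2$. We then compute moments of $F$ exactly and find that they are as small as these parities allow, which determines $F$. A similar comparison of the exact moments of a convolution with the parity of its values was used by I.D.~Shkredov \cite{Sh} for sumsets in quadratic residues.

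\section{Notation and auxiliary results}

A set and its characteristic function are denoted by the same letter. We write $\delta_g$ for the characteristic function of $\{g\}$ and identify numbers with constant functions. For $f,h:G\to\Z$ put
$$
(f*h)(x)=\sum_y f(y)h(x-y)\,,\qquad \langle f,h\rangle=\sum_x f(x)h(x)\,,
$$
and let $\langle f\rangle=\langle f,1\rangle$, $\|f\|_2^2=\langle f,f\rangle$. A function $h$ is {\it symmetric} if $h(-x)=h(x)$ for all $x$. In this case $\langle f,h\rangle=(f*h)(0)$.

Define
$$
f_2(x)=\sum_{y\,:\,2y=x}f(y)\,.
$$
Thus $A_2(x)$ is the number of $a\in A$ with $2a=x$. Since doubling is a homomorphism, we have $(f*h)_2=f_2*h_2$. The pairs $(a,a')$ and $(a',a)$ have the same sum, and hence
\begin{equation}\label{f:Frobenius}
A*A\equiv A_2\pmod 2\,.
\end{equation}

It is convenient to treat two equations at once.

\begin{definition}
Let $\eps\in\{-1,1\}$. Sets $A,B\subseteq G$ with $|A|,|B|\ge 2$ form an {\it $\eps$--pair} if
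\begin{equation}\label{f:pair}
A*B=1+\eps\delta_0\,.
\end{equation}
The pair is {\it symmetric} if $A=-A$ and $B=-B$.
\end{definition}

The $(-1)$--pairs are exactly the nontrivial near--factorizations. The $(+1)$--pairs are known as $1$--overlapped factorizations, see \cite{KLS}. Throughout we write $r=|A|$ and $s=|B|$, so that $rs=n+\eps$.

\begin{lemma}\label{l:cancel}
Let $(A,B)$ be an $\eps$--pair. If $f*A=0$ or $f*B=0$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose that $f*A=0$. Summation gives $\langle f\rangle=0$. Hence
$$
0=f*A*B=\langle f\rangle+\eps f=\eps f\,.
$$
The other case is the same.
\end{proof}

The next lemma is due to \cite{CGHK} for $\eps=-1$; more general statements of this kind are studied in \cite{KLS}. We include a proof of the case that we need.

\begin{lemma}\label{l:symmetric}
Let $(A,B)$ be an $\eps$--pair with odd $r$. Then the $\eps$--pair $(A-t,B+t)$ is symmetric for some $t\in G$.
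\end{lemma}

\begin{proof}
The equations $a+b=a'+b'$ and $a-b'=a'-b$ are equivalent. So the functions $A*B$ and $A*(-B)$ have the same norm, and they clearly have the same sum. Here $-B$ is the set $\{-b: b\in B\}$. It follows that the integer--valued function $\psi=A*(-B)-1$ satisfies $\|\psi\|_2^2=1$ and $\langle\psi\rangle=\eps$. Thus $\psi=\eps\delta_g$ for some $g\in G$. This means that $A*(-B)=A*(B+g)$, and Lemma \ref{l:cancel} gives $-B=B+g$.

Reflecting \eqref{f:pair}, we obtain
$$
A*B=(-A)*(-B)=(g-A)*B\,,
$$
whence $A=g-A$. Since $r$ is odd, the map $a\mapsto g-a$ has a fixed point $t\in A$. Then $g=2t$, and both $A-t$ and $B+t$ are symmetric.
\end{proof}

\section{Elements of order two}

The following proposition is the main step. It holds for groups of any order.

\begin{proposition}\label{p:parity}
Let $(A,B)$ be a symmetric $\eps$--pair with odd $r$. Then $A$ contains exactly one element $a$ with $2a=0$. Further,
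\begin{equation}\label{f:F}
A_2*B=1-A+2X\,,
\end{equation}
where $X$ is a nonnegative integer--valued function supported on $A$, and $\langle X\rangle=(r+\eps)/2$.
\end{proposition}

\begin{proof}
Put $F=A_2*B$ and $e=A_2(0)$. Since $A=-A$ and $r$ is odd, the number $e$ is odd. In particular, $e\ge 1$. By \eqref{f:Frobenius} and \eqref{f:pair},
$$
F\equiv A*A*B=r+\eps A\equiv 1-A\pmod 2\,.
$$
Thus $F$ is even on $A$ and odd outside $A$. As $F\ge0$, we get
\begin{equation}\label{f:lower}
F(x)\ge 1\qquad\mbox{for all } x\notin A\,.
\end{equation}

We have $\langle F\rangle=rs=n+\eps$. The symmetry of $A$ allows us to find the sum of $F$ over $A$ as well:
$$
\langle F,A\rangle=(A_2*B*A)(0)=\big(A_2*(1+\eps\delta_0)\big)(0)=r+\eps e\,.
$$
Subtracting, we obtain
\begin{equation}\label{f:excess}
\sum_{x\notin A}\big(F(x)-1\big)=(n+\eps)-(r+\eps e)-(n-r)=-\eps(e-1)\,.
\end{equation}
All terms on the left are nonnegative by \eqref{f:lower}. If $\eps=1$, this gives $e=1$ at once.

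Let $\eps=-1$. Then $|A\cap B|=(A*B)(0)=0$. For every $b\in B$ we have $F(b)\ge A_2(0)B(b)=e$. Keeping only the terms $x\in B$ in \eqref{f:excess}, we see that
$$
s(e-1)\le e-1\,.
$$
Since $s\ge2$, again $e=1$.

Now \eqref{f:lower} and \eqref{f:excess} show that $F=1$ outside $A$. Together with the evenness of $F$ on $A$, this is \eqref{f:F}. Summing \eqref{f:F}, we find $\langle X\rangle$.
\end{proof}

We can now prove the first part of Theorem \ref{t:main}, for both signs of $\eps$.

\begin{theorem}\label{t:Sylow}
If a finite abelian group $G$ contains an $\eps$--pair, then its Sylow $2$--subgroup is cyclic.
\end{theorem}

\begin{proof}
We may suppose that $n$ is even. Then $r$ and $s$ are both odd, and by Lemma \ref{l:symmetric} we may suppose that the pair $(A,B)$ is symmetric. Apply Proposition \ref{p:parity} to $(A,B)$ and to $(B,A)$. There are a unique $a_0\in A$ and a unique $b_0\in B$ with $2a_0=2b_0=0$.

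Let $z\in G$ have order two. As $z\neq0$, it has exactly one representation $z=a+b$ with $a\in A$, $b\in B$. But $z=-z=(-a)+(-b)$ is also such a representation. Hence $2a=2b=0$ and $z=a_0+b_0$. So $G$ has only one element of order two, which means that its Sylow $2$--subgroup is cyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
If $G$ has a nontrivial near--factorization, then $n-1=rs$ is composite, and all Sylow subgroups of $G$ are cyclic by the assumption and Theorem \ref{t:Sylow}. Hence $G$ is cyclic. The converse follows from \eqref{f:radix} with $k=2$ and $J=\{1\}$.
\end{proof}

\section{The structure of the factors}

In this section $n$ is even and $(A,B)$ is a nontrivial near--factorization of $G$. By Theorem \ref{t:Sylow} the doubling map has a kernel of order two, and its image $H$ is the only subgroup of index two. Let $\chi=2H-1$ be the character with kernel $H$, and put
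$$
\alpha=\langle A,\chi\rangle\,,\qquad \beta=\langle B,\chi\rangle\,.
$$
Equation \eqref{f:pair} gives $\alpha\beta=-1$. Both numbers are integers, so $\alpha=-\beta=\pm1$. Define
$$
A_+=\{a\in A:\chi(a)=\alpha\}\,,\qquad A_-=\{a\in A:\chi(a)=-\alpha\}\,.
$$
Then $|A_+|=(r+1)/2$ and $|A_-|=(r-1)/2$. Our aim is to identify the function $X$ from \eqref{f:F}.

\begin{proposition}\label{p:X}
If the pair $(A,B)$ is symmetric, then $X=A_-$. In other words,
\begin{equation}\label{f:F_exact}
A_2*B=1-A_++A_-\,.
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{p:parity}, applied to both factors, gives
\begin{equation}\label{f:both}
F:=A_2*B=1-A+2X\,,\qquad B_2*A=1-B+2Y\,.
\end{equation}
Here $X,Y\ge0$ are integer--valued and supported on $A,B$, respectively, with $\langle X\rangle=(r-1)/2$ and $\langle Y\rangle=(s-1)/2$. Also $A_2(0)=1$.

First we locate the supports. The function $A_2$ is supported on $H$, so $\langle F,\chi\rangle=r\beta=-r\alpha$. By \eqref{f:both} the same quantity equals $-\alpha+2\langle X,\chi\rangle$. Hence
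$$
\langle X,\chi\rangle=-\alpha\,\frac{r-1}{2}=-\alpha\langle X\rangle\,.
$$
Since $X\ge0$, we have $\chi=-\alpha$ on the support of $X$. Thus $X$ is supported on $A_-$. In the same way $\chi=-\beta=\alpha$ on the support of $Y$.

It remains to prove that $X\le1$, and for this we compute $\|F\|_2^2$. Convolving the second identity in \eqref{f:both} with $B$ gives $s-B_2=s-B*B+2Y*B$, that is,
$$
B*B=B_2+2Y*B\,.
$$
The functions $F$ and $A_2$ are symmetric, and therefore
\begin{equation}\label{f:norm}
\|F\|_2^2=(A_2*A_2*B*B)(0)=\langle A_2*B_2,A_2\rangle+2\langle A_2*Y,F\rangle\,.
\end{equation}
We have $A_2*B_2=(1-\delta_0)_2=2H-\delta_0$. So the first term in \eqref{f:norm} equals $2r-A_2(0)=2r-1$.

For the second term, let $(A_2*Y)(x)>0$. Then $x=2a+b$, where $a\in A$ and $b$ belongs to the support of $Y$. Since $b\in B$, we have $F(x)\ge1$. Since $\chi(x)=\chi(b)=\alpha$, we have $X(x)=0$ and hence $F(x)\le1$. Thus $F=1$ on the support of $A_2*Y$, and
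$$
\langle A_2*Y,F\rangle=\langle A_2*Y\rangle=\frac{r(s-1)}{2}\,.
$$
Substituting into \eqref{f:norm}, we get
$$
\|F\|_2^2=2r-1+r(s-1)=n+r-2\,.
$$

On the other hand, $F=1$ outside $A$ and $F=2X$ on $A$, so $\|F\|_2^2=n-r+4\|X\|_2^2$. Comparing the two expressions, we obtain
$$
\|X\|_2^2=\frac{r-1}{2}=\langle X\rangle\,.
$$
Hence $\sum_x X(x)(X(x)-1)=0$, and $X$ is the characteristic function of a subset of $A_-$ of size $(r-1)/2=|A_-|$. This means that $X=A_-$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{t:main}]
A translation of $A$ translates $A_+$ and $A_-$ by the same element. So by Lemma \ref{l:symmetric} we may suppose that the pair is symmetric. Convolving \eqref{f:F_exact} with $A=A_++A_-$, we find
\begin{equation}\label{f:functional}
A_2=(A_+-A_-)*(A_++A_-)=A_+*A_+-A_-*A_-\,.
\end{equation}
As $A_2=(A_+)_2+(A_-)_2$, this can be written as
$$
\frac12\big(A_+*A_+-(A_+)_2\big)=\frac12\big(A_-*A_-+(A_-)_2\big)\,.
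$$
At a point $x$, the left--hand side counts the unordered pairs of distinct elements of $A_+$ with sum $x$. The right--hand side counts the unordered pairs of elements of $A_-$, not necessarily distinct, with sum $x$. This proves \eqref{f:sumsets}. The statement for $B$ follows by interchanging the factors.
\end{proof}

Identity \eqref{f:functional} is also invariant under translations of $A$. Since $A_+-A_-$ is the pointwise product $\alpha\chi A$, for $G=\Z_n$ it is exactly \eqref{f:polynomial}.

\begin{example}
Let $G=\Z_{10}$, $A=\{-1,0,1\}$ and $B=\{2,5,8\}$. Then $\alpha=-1$, $A_+=\{-1,1\}$ and $A_-=\{0\}$. The sums $2a+b$ take the value $0$ twice, miss $\pm1$, and take every other value once, in agreement with \eqref{f:F_exact}.
\end{example}

\section{Concluding remarks}\label{sec:remarks}

Two of the assumptions in Theorem \ref{t:Sylow} cannot be dropped. Commutativity is necessary, because the dihedral group of order $16$ has a nontrivial near--factorization \cite{CGHK}. It is also necessary that the nonzero elements be covered once. Indeed, if $D$ is a $(16,6,2)$ difference set in $G=\Z_2^4$, then $D*D=2+4\delta_0$ and hence
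$$
D*(G\setminus D)=4(1-\delta_0)\,.
$$

Let us count the groups which are excluded. The number of abelian groups of order $n$ has the Dirichlet series $\prod_{j\ge1}\zeta(jw)$, and its mean value is $C=\prod_{j\ge2}\zeta(j)=2.294\dots$, see \cite{ES}. Requiring the Sylow $2$--subgroup to be cyclic multiplies the series by $\prod_{j\ge2}(1-2^{-jw})$, and the mean value by $\kappa=\prod_{j\ge2}(1-2^{-j})=0.577\dots$\,. Thus, among the noncyclic abelian groups of order at most $x$, the proportion excluded by Theorem \ref{t:main} tends to
$$
\frac{C(1-\kappa)}{C-1}=0.748\dots
$$
as $x\to\infty$.

The remaining groups contain $\Z_p\times\Z_p$ for an odd prime $p$. Our argument uses the prime $2$ in two ways. The elements of order two are fixed by the symmetry $x\mapsto-x$, and the congruence \eqref{f:Frobenius} gives the bound \eqref{f:lower}, which is sharp outside a set of only $r$ points. For odd $p$ the analogous congruence for the number of representations $x=pa+b$ involves the $(p-1)$--fold convolution of $A$, whose support may be the whole group. It would be interesting to find a substitute for \eqref{f:excess} already for $p=3$.

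\end{document}
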